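\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\eqdef}{\stackrel{d}{=}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SaS}{S\alpha S}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\PRM}{\mathrm{PRM}}

\title{COUPLING, FIRST MOMENTS, AND POINT PROCESSES\\
OF STABLE RANDOM FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a class of stationary symmetric $\alpha$-stable random fields
generated by conservative actions, \cite{roy2010} proved that the
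normalized point processes of the observations converge weakly to a
cluster Poisson measure with random weights. We give a short proof of
this theorem under its original hypotheses. All the rescaled fields,
and the limit, are built from a single Poisson random measure. Each
atom of the limit can then be located in the fields, which gives a
lower bound, and a comparison of expectations shows that there is no
room for anything else. The argument covers the dissipative case as
well.
\end{abstract}

\section{Introduction}

Let $\bX=\{X_t\}_{t\in\Z^d}$ be a stationary symmetric $\alpha$-stable
($\SaS$) random field, $0<\alpha<2$, which is not identically zero.
Its large values are recorded by the point processes
\[
N_n=\sum_{\|t\|_\infty\le n}\delta_{X_t/b_n},\qquad n=1,2,\ldots,
\]
where $b_n\uparrow\infty$. We regard them as random elements of $\cM$,
the Radon measures on $[-\infty,\infty]\setminus\{0\}$ with the vague
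topology. Atoms at zero are always discarded.

When the dependence is weak, such processes typically have cluster
Poisson limits; see \cite{davisresnick1985} for moving averages,
\cite{davishsing1995} for mixing sequences and
\cite{basrakplaninic2021} for random fields. For stable fields
generated by dissipative actions, a cluster Poisson limit was obtained
by \cite{resnicksamorodnitsky2004} when $d=1$ and by \cite{roy2010} in
general. The main result of the latter paper, its Theorem 4.1, concerns
a class of conservative actions with an effective dimension $p<d$.
There $b_n$ has order $n^{p/\alpha}$, each large value is repeated on
the order of $n^{d-p}$ times, and it is $n^{p-d}N_n$ that converges.

Roy's proof follows the scheme of Resnick and Samorodnitsky. The field
is written as a Poisson series, and an auxiliary random measure is
formed from the individual terms of the series. The limit of its
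Laplace functional is computed for truncated kernels, using two-sided
lattice point estimates and an analysis of boundary terms. The
truncation is then removed. Finally, the auxiliary measure is shown to
be close to the true one, which requires control of the series at all
sites of the box at once. The same scheme is used by
\cite{fasenroy2016} for large deviations, and the recent multivariate
extension of the case $d=1$ in
\citet[Proposition 4.3]{stojanovicsamorodnitsky2026} also refers back
to the earlier argument. We know of no other proof of Roy's theorem.

The proof given here dispenses with these steps. We couple the
processes with their limit and establish only a \emph{lower} bound. By
positivity, this can be done one atom at a time, and the only lattice
point estimate required is an instance of Fatou's lemma. No upper bound
has to be proved, because the expectations converge to the expectation
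of the limit, and this depends only on the tail of the single random
variable $X_0$.

The picture behind the proof, in which one Poisson point produces one
cluster, is that of \cite{resnicksamorodnitsky2004}. The
group-theoretic setting and the form of the limit are due to
\cite{roysamorodnitsky2008} and \cite{roy2010}. Our tools are
classical: the scaling property of stable noise, the Mecke formula, and
the argument of \cite{scheffe1947}. Convergence of means plays a
related role in Kallenberg's criterion for convergence to a simple
point process \citep[Proposition 3.22]{resnick1987}. Our contribution
is the way these tools are combined.

Section \ref{sec_prelim} lists the standard facts that we use. The
theorem is stated in Section \ref{sec_statement} and proved in Section
\ref{sec_proof}, and Section \ref{sec_example} contains an example.
We write $\lfloor\cdot\rfloor$ for the coordinatewise integer part and
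$C_c^+$ for the nonnegative continuous functions with compact support
in $[-\infty,\infty]\setminus\{0\}$. With $g(0):=0$, each $g\in C_c^+$
is continuous on $\R$.

\section{Preliminaries}\label{sec_prelim}

By \cite{rosinski1995,rosinski2000}, we may write
\begin{equation}\label{rosinski}
X_t\eqdef\int_S f_t\,dM,\qquad
f_t=c_t\Big(\frac{d\mu\circ\phi_t}{d\mu}\Big)^{1/\alpha}f\circ\phi_t,
\qquad t\in\Z^d.
\end{equation}
Here $M$ is an $\SaS$ random measure with $\sigma$-finite control
measure $\mu$ on a standard Borel space $S$, $f\in L^\alpha(\mu)$,
$\{\phi_t\}$ is a nonsingular $\Z^d$-action, and $\{c_t\}$ is a
$\pm1$-valued cocycle for it. Equality in law of indexed families
always refers to their joint laws. The action of a subgroup
$F\subseteq\Z^d$ is \emph{dissipative} if there is a measurable set
whose images under $\phi_t$, $t\in F$, partition $S$ up to a null set.

Let $\nu_\alpha$ be the symmetric measure with
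$\nu_\alpha(x,\infty]=x^{-\alpha}$ for $x>0$. For $b\neq0$, its image
under $x\mapsto bx$ is $|b|^\alpha\nu_\alpha$. A Poisson random measure
with mean measure $\Lambda$ is denoted by $\PRM(\Lambda)$. We need
three groups of textbook facts.

\medskip
\noindent\emph{Poisson random measures}
\citep[Chapters 3--5]{lastpenrose2017}. Let
$\Pi=\sum_i\delta_{z_i}\sim\PRM(\Lambda)$ with $\Lambda$
$\sigma$-finite. The image of $\Pi$ under a measurable map is Poisson,
with the image of $\Lambda$ as its mean measure. For measurable
$\psi\ge0$,
\begin{equation}\label{campbell}
E\,\Pi(\psi)=\int\psi\,d\Lambda,\qquad
Ee^{-\Pi(\psi)}=\exp\Big\{-\int(1-e^{-\psi})\,d\Lambda\Big\}.
\end{equation}
For measurable $\Psi\ge0$, the Mecke formula states that
\begin{equation}\label{mecke}
E\sum_i\Psi(z_i,\Pi-\delta_{z_i})=\int E\,\Psi(z,\Pi)\,\Lambda(dz).
\end{equation}

\medskip
\noindent\emph{Stable series and tails}
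\citep[Chapter 3 and Property 1.2.15]{samorodnitskytaqqu1994}. Let
$\sum_i\delta_{(j_i,w_i)}\sim\PRM(\nu_\alpha\otimes\rho)$ with $\rho$
$\sigma$-finite, and let $\psi\in L^\alpha(\rho)$. The series
$I(\psi)=\sum_i j_i\psi(w_i)$ is understood as the limit, as
$r\to\infty$, of the finite sum of its terms of modulus greater than
$1/r$. Thus its value does not depend on the labelling of the points,
and deleting a point subtracts the corresponding term. The limit exists
almost surely, and
\begin{equation}\label{lepage}
\int\psi\,dM_\rho\eqdef\gamma I(\psi),\quad\psi\in L^\alpha(\rho),
\qquad\text{where }\gamma^{-\alpha}=\int(1-\cos x)\,\nu_\alpha(dx)
\end{equation}
and $M_\rho$ is an $\SaS$ random measure with control measure $\rho$.
Moreover, $x^\alpha P(\pm I(\psi)>x)\to\|\psi\|_\alpha^\alpha$ as
$x\to\infty$. Equivalently,
\begin{equation}\label{tail}
\lim_{b\to\infty}b^\alpha Eg\big(I(\psi)/b\big)
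=\|\psi\|_\alpha^\alpha\,\nu_\alpha(g),\qquad g\in C_c^+.
\end{equation}

\medskip
\noindent\emph{Weak convergence} \citep[Theorem 4.2]{kallenberg1983}.
Random elements of $\cM$ satisfy $\eta_n\Rightarrow\eta$ if and only if
$\eta_n(g)\Rightarrow\eta(g)$ for every $g\in C_c^+$.

\section{Group Theory and the Limit Theorem}\label{sec_statement}

We recall the setting of \cite{roy2010}. Let
$K=\{t\in\Z^d:\phi_t=\mathrm{id}_S\}$. The group $\Z^d/K$ is the direct
sum of a free abelian group of rank $p$ and a finite group of order
$l$, and it is assumed that $p\ge1$. Lift the free summand
isomorphically to a subgroup $F$ of $\Z^d$. Then $F\oplus K$ has index
$l$ in $\Z^d$, and $K$ has rank $q=d-p$. If $a_1,\ldots,a_l$ represent
the cosets of $F\oplus K$, the set
\[
H=\bigcup_{k=1}^l(a_k+F)
\]
meets every coset of $K$ exactly once. We identify it with $\Z^d/K$
and denote its counting measure by $\tau$.

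Let $U$ and $V$ be matrices whose columns are bases of $F$ and $K$,
respectively. The index of a sublattice is its covolume, so
$|\det[U:V]|=l$. For $y\in\R^p$ put
\[
P_y=\{\lambda\in\R^q:\|Uy+V\lambda\|_\infty\le1\},\qquad
\cV(y)=\Leb(P_y),
\]
and let $C=\{y\in\R^p:P_y\ne\emptyset\}$, with volume $|C|$. Note that
$\cV$ vanishes outside $C$. We allow $q=0$, in which case $\R^0$ is a
point of volume one.

The hypotheses of the theorem are that
\begin{equation}\label{hyp}
\{\phi_t\}_{t\in F}\text{ is dissipative}\qquad\text{and}\qquad
c_t\equiv1\text{ for all }t\in K.
\end{equation}
The limit is expressed through a representation of $\bX$ as a mixed
moving average over $H$, which in series form reads
\begin{equation}\label{mma}
X_t\eqdef\sum_i j_i\,h(v_i,u_i+t),\quad t\in\Z^d,\qquad
\sum_i\delta_{(j_i,v_i,u_i)}\sim\PRM(\nu_\alpha\otimes\nu\otimes\tau).
\end{equation}
Here $\nu$ is a $\sigma$-finite measure on a standard Borel space $W$,
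and $h\in L^\alpha(W\times H,\nu\otimes\tau)$ is extended
$K$-periodically in its second argument.

For completeness, here is why \eqref{hyp} yields such a representation.
The cocycle identity and the chain rule give
$f_{t+u}=c_u(d\mu\circ\phi_u/d\mu)^{1/\alpha}f_t\circ\phi_u$. In
particular $f_{t+u}=f_t$ for $u\in K$. If the $F$-translates of
$W\subseteq S$ partition $S$, then its $H$-translates cover $S$ exactly
$l$ times. Hence, for every finite linear combination,
\[
\sum_{u\in H}\int_W\Big|\sum_t\theta_tf_{t+u}\Big|^\alpha d\mu
=\sum_{u\in H}\int_{\phi_u(W)}\Big|\sum_t\theta_tf_t\Big|^\alpha d\mu
=l\int_S\Big|\sum_t\theta_tf_t\Big|^\alpha d\mu .
\]
By \eqref{rosinski} and \eqref{lepage}, we obtain \eqref{mma} with
$\nu=l^{-1}\mu|_W$ and $h(v,u)=\gamma f_u(v)$.

\begin{thm}[{\citealp[Theorem 4.1]{roy2010}}]\label{main}
Assume \eqref{hyp}, and let $(W,\nu,h)$ be any triple for which
\eqref{mma} holds. Put $c=(l|C|)^{1/p}$ and $b_n=(cn)^{p/\alpha}$.
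Then, weakly in $\cM$,
\[
\tilde N_n:=n^{-q}\sum_{\|t\|_\infty\le n}\delta_{X_t/b_n}
\;\Rightarrow\;
\tilde N_*:=\sum_i\sum_{u\in H}\cV(\xi_i)\,\delta_{j_ih(v_i,u)},
\]
where $\sum_i\delta_{(j_i,v_i)}\sim\PRM(\nu_\alpha\otimes\nu)$ and,
independently, the $\xi_i$ are iid and uniform on $C$. The function
$\cV$ is continuous on $C$, the measure $\tilde N_*$ is almost surely
Radon, and for $g\in C_c^+$,
\begin{equation}\label{laplace}
Ee^{-\tilde N_*(g)}=\exp\bigg\{-\frac1{|C|}\int_C\int_{|x|>0}\int_W
\Big(1-e^{-\cV(y)\sum_{u\in H}g(xh(v,u))}\Big)
\nu(dv)\,\nu_\alpha(dx)\,dy\bigg\}.
\end{equation}
\end{thm}

\begin{remark}
Two conventions, both needed in the original statement, have been made
explicit. First, the constant in front of the stable series is absorbed
into $h$; compare \cite{fasenroy2016}, where it is expressly dropped.
If $h$ denotes instead the kernel of a stable integral with control
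measure $\nu\otimes\tau$, then by \eqref{lepage} the limit has
$\gamma h$ in place of $h$. Second, the pairs $(j_i,v_i)$ in the limit
have mean measure $\nu_\alpha\otimes\nu$, without the factor $\tau$.
This is how they are used in Roy's proof; see also the comment in
Section 2 of \cite{sarkarroy2018}.
\end{remark}

\begin{remark}
If the whole $\Z^d$-action is dissipative, then $q=0$, $l=1$, $c=2$ and
$\cV=1$ on $C$. The theorem becomes the cluster Poisson limit theorem
of \cite{resnicksamorodnitsky2004} and \citet[Theorem 3.1]{roy2010}.
The proof below includes this case and does not rely on it.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec_proof}

For $t\in\Z^d$, let $m(t,n)$ be the number of points of $t+K$ in
$[-n,n]^d$. All the geometry that we need is in the following lemma.

\begin{lemma}\label{geometry}
\textup{(i)} We have $0<|C|<\infty$ and $\int\cV(y)\,dy=2^d/l$, and
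$\cV$ is continuous on $C$.

\noindent\textup{(ii)} For almost every $y\in\R^p$, all sequences
$t_n\in\Z^d$ with $t_n/n\to Uy$ satisfy
\[
\liminf_{n\to\infty}n^{-q}m(t_n,n)\ge\cV(y).
\]
\end{lemma}

\begin{proof}
(i) The parallelepiped $[U:V]^{-1}[-1,1]^d$ has volume $2^d/l$,
projection $C$ and sections $P_y$. This gives the first two claims. Of
the $d$ inequalities $|(Uy+V\lambda)_r|\le1$ that define $P_y$, those
not involving $\lambda$ hold for every $y\in C$, and each of the others
is an equality only for a null set of $\lambda$. So if $y_n\to y$ in
$C$, then $1_{P_{y_n}}\to1_{P_y}$ almost everywhere, and
$\cV(y_n)\to\cV(y)$ by bounded convergence.

(ii) Since $K=V\Z^q$ and $V$ is injective,
\[
n^{-q}m(t_n,n)=\int_{\R^q}
1\big\{\|t_n+V\lfloor n\lambda\rfloor\|_\infty\le n\big\}\,d\lambda .
\]
By Fatou's lemma, the lower limit is at least
$\Leb\{\lambda:\|Uy+V\lambda\|_\infty<1\}$. The boundary of the
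parallelepiped is a null set, so by Fubini's theorem this equals
$\cV(y)$ for almost every $y$.
\end{proof}

We now fix $g\in C_c^+$ and prove the theorem in four steps.

\medskip
\noindent\textbf{Step 1: The means converge.}
The triples $(j_i,v_i,\xi_i)$ in the theorem form a
$\PRM(\nu_\alpha\otimes\nu\otimes|C|^{-1}\Leb|_C)$. Therefore
\eqref{campbell} gives \eqref{laplace}. Together with the scaling of
$\nu_\alpha$ and Lemma \ref{geometry}(i), it also gives
\[
E\tilde N_*(g)=\frac{2^d}{l|C|}\,\|h\|_\alpha^\alpha\,\nu_\alpha(g)
<\infty .
\]
As $g$ is arbitrary, $\tilde N_*$ is almost surely Radon. By
stationarity, \eqref{tail} and $b_n^\alpha=l|C|n^p$,
\begin{equation}\label{means}
E\tilde N_n(g)=\frac{(2n+1)^d}{l|C|\,n^d}\;b_n^\alpha\,Eg(X_0/b_n)
\longrightarrow E\tilde N_*(g).
\end{equation}

\medskip
\noindent\textbf{Step 2: The coupling.}
Let $\Pi=\sum_{i\ge1}\delta_{z_i}$, $z_i=(j_i,v_i,\xi_i,k_i)$, be a
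Poisson random measure on
$(\R\setminus\{0\})\times W\times\R^p\times\{1,\ldots,l\}$ with mean
measure
\[
\Lambda=\frac1{l|C|}\;\nu_\alpha\otimes\nu\otimes\Leb\otimes
(\text{counting measure}).
\]
Almost surely, the $\xi_i$ are distinct and avoid the exceptional null
set of Lemma \ref{geometry}(ii). The triples $(j_i,v_i,\xi_i)$ with
$\xi_i\in C$ form the Poisson random measure of Step 1, and $\cV=0$
outside $C$. So we may take
$\tilde N_*=\sum_i\sum_{u\in H}\cV(\xi_i)\delta_{j_ih(v_i,u)}$, summed
over all points of $\Pi$.

To a point $z=(x,v,y,k)$ assign the site
$s_n(z)=a_k+U\lfloor ny\rfloor\in H$. Each element of $H$ arises from
exactly one $k$ and one cube of $y$'s, of volume $n^{-p}$. Since
$b_n^\alpha n^{-p}=l|C|$, the map
$z\mapsto(b_nx,\,v,\,-s_n(z)\bmod K)$ sends $\Lambda$ to
$\nu_\alpha\otimes\nu\otimes\tau$. Thus, by \eqref{mma}, for each $n$
\begin{equation}\label{coupling}
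Y_n(t):=\sum_i j_i\,h\big(v_i,t-s_n(z_i)\big)\eqdef X_t/b_n,
\qquad t\in\Z^d.
\end{equation}
The field $Y_n$ is constant on cosets of $K$, and so
\begin{equation}\label{Tn}
T_n:=\sum_{t\in H}n^{-q}m(t,n)\,g\big(Y_n(t)\big)\eqdef\tilde N_n(g).
\end{equation}
It suffices to prove that $T_n\to\tilde N_*(g)$ in $L^1$.

\medskip
\noindent\textbf{Step 3: Each atom of the limit appears in the field.}
We claim that for all $i\ge1$ and $u\in H$,
\begin{equation}\label{atom}
R_{n,i,u}:=Y_n\big(s_n(z_i)+u\big)-j_ih(v_i,u)\longrightarrow0
\quad\text{in probability.}
\end{equation}
Indeed, $R_{n,i,u}$ is the series in \eqref{coupling}, formed from
$\Pi-\delta_{z_i}$ and evaluated at $t=s_n(z_i)+u$. If $\epsilon>0$ and
$\Lambda(B)<\infty$, then \eqref{mecke} and \eqref{coupling} give
\begin{align*}
E\sum_i1\{z_i\in B,\ |R_{n,i,u}|>\epsilon\}
&=\int_BP\big(|Y_n(s_n(z)+u)|>\epsilon\big)\,\Lambda(dz)\\
&=\Lambda(B)\,P(|X_0|>\epsilon b_n)\longrightarrow0 .
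\end{align*}
Hence $\limsup_nP(|R_{n,i,u}|>\epsilon)\le P(z_i\notin B)$ for each
$i$. Letting $B$ increase to the whole space proves \eqref{atom}.

\medskip
\noindent\textbf{Step 4: Nothing else appears.}
It is enough to show that every subsequence has a further subsequence
along which $T_n\to\tilde N_*(g)$ in $L^1$. By a diagonal argument,
choose the latter so that \eqref{atom} holds almost surely for all of
the countably many pairs $(i,u)$. All limits below are taken along it.

Let $J$ be a finite set of pairs $(i,u)$. Almost surely, the sites
$s_n(z_i)+u$, $(i,u)\in J$, are distinct modulo $K$ for all large $n$.
For two pairs with the same $i$, this holds because the elements of $H$
are distinct modulo $K$. For $i\ne i'$, the difference of the two
sites, divided by $n$, tends to $U(\xi_i-\xi_{i'})$, which lies outside
the closed subspace $V\R^q\supseteq K$. Keeping only these cosets in
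\eqref{Tn}, and using $(s_n(z_i)+u)/n\to U\xi_i$, Lemma
\ref{geometry}(ii), \eqref{atom} and the continuity of $g$, we get
\begin{align*}
\liminf_nT_n
&\ge\sum_{(i,u)\in J}\liminf_n\;
n^{-q}m\big(s_n(z_i)+u,n\big)\,g\big(Y_n(s_n(z_i)+u)\big)\\
&\ge\sum_{(i,u)\in J}\cV(\xi_i)\,g\big(j_ih(v_i,u)\big).
\end{align*}
As $J$ is arbitrary, $\liminf_nT_n\ge\tilde N_*(g)$ almost surely.
Thus $(\tilde N_*(g)-T_n)^+$ tends to zero almost surely, and it is
dominated by the integrable variable $\tilde N_*(g)$. By dominated
convergence and \eqref{means},
\[
E\big|T_n-\tilde N_*(g)\big|
=ET_n-E\tilde N_*(g)+2E\big(\tilde N_*(g)-T_n\big)^+\longrightarrow0 .
\]
Hence $\tilde N_n(g)\Rightarrow\tilde N_*(g)$ for every $g\in C_c^+$,
and Theorem \ref{main} is proved. \qed

\section{An Example}\label{sec_example}

The following field shows the role of the finite part of $\Z^d/K$, and
of the exceptional set in Lemma \ref{geometry}(ii).

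\begin{example}
Let $S=\R\times\{0,1\}$ carry the product $\mu$ of Lebesgue measure and
counting measure. Take a nonzero $f\in L^\alpha(\mu)$, the trivial
cocycle, and the $\Z^2$-action
\[
\phi_{(t_1,t_2)}(x,e)=\big(x+t_1,\ (e+t_2)\bmod2\big).
\]
Then $K=\{0\}\times2\Z$, and we may take $F=\Z\times\{0\}$,
$H=\Z\times\{0,1\}$, $U=(1,0)^\top$ and $V=(0,2)^\top$. Thus $p=q=1$,
$l=2$, $C=[-1,1]$, $\cV=1$ on $C$, and $c=4$. Condition \eqref{hyp} is
satisfied, and \eqref{mma} holds with $W=[0,1)$, $\nu=\Leb$ and
$h(v,u)=\gamma f(v+u_1,u_2)$ for $u\in H$. Theorem \ref{main} gives
\[
\frac1n\sum_{\|t\|_\infty\le n}\delta_{(4n)^{-1/\alpha}X_t}
\;\Rightarrow\;
\sum_i\sum_{r\in\Z}\sum_{e=0}^1\delta_{\gamma j_if(v_i+r,\,e)} .
\]
Here $m(t,n)$ equals $n$ or $n+1$ if $|t_1|\le n$, and is zero
otherwise. The sites $(n+1,0)$ show that the inequality of Lemma
\ref{geometry}(ii) fails at $y=1$. This does not affect the proof,
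since almost surely no $\xi_i$ falls on the boundary of $C$.
\end{example}

\begin{thebibliography}{99}

\bibitem[Basrak and Planini\'c(2021)]{basrakplaninic2021}
Basrak, B. and Planini\'c, H. (2021). Compound Poisson approximation
for regularly varying fields with application to sequence alignment.
\emph{Bernoulli} \textbf{27} 1371--1408.

\bibitem[Davis and Hsing(1995)]{davishsing1995}
Davis, R. A. and Hsing, T. (1995). Point process and partial sum
convergence for weakly dependent random variables with infinite
variance. \emph{Ann. Probab.} \textbf{23} 879--917.

\bibitem[Davis and Resnick(1985)]{davisresnick1985}
Davis, R. A. and Resnick, S. I. (1985). Limit theory for moving
averages of random variables with regularly varying tail probabilities.
\emph{Ann. Probab.} \textbf{13} 179--195.

\bibitem[Fasen and Roy(2016)]{fasenroy2016}
Fasen, V. and Roy, P. (2016). Stable random fields, point processes and
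large deviations. \emph{Stochastic Process. Appl.} \textbf{126}
832--856. arXiv:1410.5398.

\bibitem[Kallenberg(1983)]{kallenberg1983}
Kallenberg, O. (1983). \emph{Random Measures}, 3rd ed. Akademie-Verlag,
Berlin.

\bibitem[Last and Penrose(2017)]{lastpenrose2017}
Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson
Process}. Cambridge University Press.

\bibitem[Resnick(1987)]{resnick1987}
Resnick, S. I. (1987). \emph{Extreme Values, Regular Variation, and
Point Processes}. Springer, New York.

\bibitem[Resnick and Samorodnitsky(2004)]{resnicksamorodnitsky2004}
Resnick, S. I. and Samorodnitsky, G. (2004). Point processes associated
with stationary stable processes. \emph{Stochastic Process. Appl.}
\textbf{114} 191--210.

\bibitem[Rosi\'nski(1995)]{rosinski1995}
Rosi\'nski, J. (1995). On the structure of stationary stable processes.
\emph{Ann. Probab.} \textbf{23} 1163--1187.

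\bibitem[Rosi\'nski(2000)]{rosinski2000}
Rosi\'nski, J. (2000). Decomposition of stationary $\alpha$-stable
random fields. \emph{Ann. Probab.} \textbf{28} 1797--1813.

\bibitem[Roy(2010)]{roy2010}
Roy, P. (2010). Ergodic theory, Abelian groups and point processes
induced by stable random fields. \emph{Ann. Probab.} \textbf{38}
770--793. arXiv:0712.0688.

\bibitem[Roy and Samorodnitsky(2008)]{roysamorodnitsky2008}
Roy, P. and Samorodnitsky, G. (2008). Stationary symmetric
$\alpha$-stable discrete parameter random fields. \emph{J. Theoret.
Probab.} \textbf{21} 212--233.

\bibitem[Samorodnitsky and Taqqu(1994)]{samorodnitskytaqqu1994}
Samorodnitsky, G. and Taqqu, M. S. (1994). \emph{Stable Non-Gaussian
Random Processes}. Chapman and Hall, New York.

\bibitem[Sarkar and Roy(2018)]{sarkarroy2018}
Sarkar, S. and Roy, P. (2018). Stable random fields indexed by finitely
generated free groups. \emph{Ann. Probab.} \textbf{46} 2680--2714.
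arXiv:1608.03887.

\bibitem[Scheff\'e(1947)]{scheffe1947}
Scheff\'e, H. (1947). A useful convergence theorem for probability
distributions. \emph{Ann. Math. Statist.} \textbf{18} 434--438.

\bibitem[Stojanovic and Samorodnitsky(2026)]{stojanovicsamorodnitsky2026}
Stojanovic, F. and Samorodnitsky, G. (2026). Limit theory of $\ell^p$
functionals of stationary $S\alpha S$ processes driven by dissipative
flows: the short memory regime. Preprint, arXiv:2612.12316.

\end{thebibliography}

\end{document}
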